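\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Torsion order of complete intersections of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
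\subjclass[2020]{primary 14M10, 14C25, secondary 14E08, 19D45}
\keywords{torsion order, complete intersection, decomposition of the diagonal}

\begin{document}

\begin{abstract}
We give a lower bound for the torsion order of a very general complex complete intersection which does not depend on the Fano index. In dimension at least $85$, the torsion order is divisible by every odd prime power that is smaller than two of the degrees. A similar bound holds for powers of $2$. If the largest degree $d\geq 4$ occurs at least twice and the dimension is large, then the primes dividing the torsion order are exactly those less than $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper variety over a field $k$. Its torsion order $\Tor(X)$ is the least integer $e\geq 1$ for which
$$
e\cdot\Delta_X=z\times X+Z\in \CH_{\dim X}(X\times_k X)
$$
with a zero-cycle $z$ and a cycle $Z$ that does not dominate the second factor. If there is no such $e$, then $\Tor(X)=\infty$. For smooth $X$, the torsion order is $1$ if $X$ is retract rational, and it divides the degree of every unirational parametrization. It is thus a quantitative form of Voisin's obstruction to stable rationality \cite{Voi15}.

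Chatzistamatiou and Levine \cite{CL17} began the systematic study of this number for complete intersections. Extending an argument of Rojtman, they showed that it divides $d_1!\cdots d_s!$ for a Fano complete intersection of multidegree $(d_1,\dots,d_s)$. Lower bounds are hardest to obtain when the degrees are fixed and the dimension $n$, or equivalently the Fano index $n+s+1-\sum d_i$, is large. This paper is about that range.

\subsection{Lower bounds}

The lower bounds in \cite{CL17}, which build on \cite{Kol95,Tot16}, require a degree that grows linearly with the Fano index. Schreieder \cite{Sch19,Sch21} reduced this to logarithmic growth for hypersurfaces. Lange and Zhang \cite[Theorem 1.1]{LZ25} proved that an integer $m$, invertible in the ground field, divides the torsion order of a very general complete intersection of Fano index $\iota>0$ if
\begin{equation}\label{eq:LZ}
d_i\geq m+\log_2(\iota+m)\quad\text{for some } i.
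\end{equation}

For the rationality problem the dependence on the index has recently disappeared. Hotchkiss \cite{Hot26} showed that very general hypersurfaces of degree at least $5$ have no decomposition of the diagonal, in any dimension. B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ26} proved the same for quartics. Both papers use classes of order $2$. Liang and Xu \cite{LX26} extended these results to all characteristics and to complete intersections with an equation of degree at least $4$. For $m>2$, the bounds in the literature known to us still require the degrees to grow with the index.

We show that the logarithmic term in \eqref{eq:LZ} can be replaced by $1$ for odd prime powers, provided that two of the degrees satisfy the inequality.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $m>1$ be a power of $p$. Let $X$ be a very general complete intersection of dimension $n$ and multidegree $d_1\geq d_2\geq\dots\geq d_s$, with $s\geq 2$, over a field of characteristic $0$ or $p$. Then $m$ divides $\Tor(X)$ in each of the following cases:
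\begin{enumerate}[label=(\alph*)]
\item $p$ is odd, $d_2\geq m+1$ and $n\geq 85$;
\item $p=2$, $d_2\geq m+1$, $d_1\geq m+2$ and $n\geq 111$.
\end{enumerate}
\end{theorem}

There is no upper bound on $n$. The constants $85$ and $111$ have not been optimized. They impose no restriction in the Fano range once $m\geq 56$, because then $n\geq d_1+d_2-2\geq 2m$.

\subsection{Optimality}

For a prime $m$, the term $1$ cannot be lowered. This follows from a simple variant of Rojtman's argument.

\begin{theorem}\label{thm:upper}
Let $X$ be an integral complete intersection of multidegree $(d_1,\dots,d_s)$ over an algebraically closed field. If $\dim X$ is sufficiently large in terms of the multidegree, then $\Tor(X)$ divides $(d_1-1)!\cdots(d_s-1)!$.
\end{theorem}

Together, the two theorems determine the prime divisors of the torsion order whenever the largest degree is repeated and is at least $4$.

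\begin{corollary}\label{cor:primes}
Fix a multidegree $d=d_1=d_2\geq d_3\geq\dots\geq d_s$ with $d\geq 4$. Let $X$ be a very general complex complete intersection of this multidegree and of sufficiently large dimension. Then a prime $p$ divides $\Tor(X)$ if and only if $p<d$.

Moreover, $\Tor(X)$ is divisible by $\lcm(1,\dots,d-1)$ if $d-1$ is not a power of $2$, and by half of this number otherwise.
\end{corollary}

For example, a very general intersection of two quartics of large dimension satisfies $6\mid\Tor(X)\mid 36$. The varieties in Corollary \ref{cor:primes} are classically known to be unirational in large dimension. The corollary shows that the degree of every unirational parametrization is at least exponential in $d$, however large the dimension is.

These results stop short of a complete answer. We do not determine the exact power of $p$ in $\Tor(X)$, and we say nothing about the primes with $d_2\leq p<d_1$. The construction needs two equations, so it does not apply to hypersurfaces. In particular, it does not address the stable rationality of cubic hypersurfaces.

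\subsection{Outline of the argument}

As in \cite{Kol95,Tot16,CL17}, we specialize to characteristic $p$. The obstruction that we use there is a symbol in Milnor $K$-theory modulo $m$. It lives on an affine variety of the form
\begin{equation}\label{eq:intro-U}
\eta(\sigma^m-\sigma)+\eps\sum_{\phi\in\Phi}\phi+\sum_j\mu_j\rho_j^m=0,
\end{equation}
where $\eta$, $\phi$ and $\mu_j$ are characters of a torus that are pairwise distinct modulo $p$-th powers. This is an Artin--Schreier version of Schreieder's Fermat--Pfister bundles \cite{Sch19,Sch21}, which go back to \cite{CTO89}.

The degree of \eqref{eq:intro-U} grows with the dimension. To reach it from equations of small degree, we embed the torus in an affine space and obtain the $\rho_j$ by rescaling the equations of the embedding. Such a weighted degeneration is used for a Segre variety and $m=2$ in \cite{BBPZ26}. The difficulty for larger $m$ is that the $m$-th power of a quadratic equation $Z_{ij}-X_iY_j$ has degree $2m$.

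We overcome this with two observations. First, in characteristic $p$ we have
$$
\sum_{j}Y_j\,(Z_{ij}-X_iY_j)^m=\sum_{j}Y_jZ_{ij}^m-X_i^m\sum_jY_j^{m+1}.
$$
The last sum does not depend on $i$. Hence one auxiliary equation $q=\sum_j Y_j^{m+1}$ lowers the degree of all these expressions at once. They must still be multiplied by different coefficients, to make the $\mu_j$ distinct, and this gives degree $m+2$. Second, the coefficients for the $i$-th expression can be taken among the coordinates $Z_{i-1,j}$ of the previous one. This gives degree $m+1$, at the cost of error terms which vanish in the limit for suitable weights.

Section \ref{sec:prelim} recalls specialization of torsion orders in non-proper families, following Lange and Schreieder \cite{LS25}, and some Milnor $K$-theory. Section \ref{sec:degenerations} treats the varieties \eqref{eq:intro-U} and degenerations to them. The explicit equations are in Section \ref{sec:examples}, and the main results are deduced in Section \ref{sec:applications}.

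\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

A variety is an integral separated scheme of finite type over a field. Every positive integer divides $\infty$. A complete intersection is \emph{very general} if, after a field extension, it can be defined by polynomials whose coefficients are algebraically independent over the prime field. In positive dimension it is then smooth and geometrically integral.

\subsection{Torsion orders of open varieties}

Let $V$ be a geometrically integral variety over a field $k$, not necessarily proper. Let $\delta_V\in\CH_0(V_{k(V)})$ be the class of the diagonal point. We define $\Tor(V)$ as the order of $\delta_V$ in the cokernel of
$$
\CH_0(V)\longrightarrow\CH_0(V_{k(V)}).
$$
For proper $V$ this is the torsion order of the introduction. The next lemma is standard; compare \cite[Lemmas 3.6 and 3.8]{LS25}.

\begin{lemma}\label{lem:tor}
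The following hold.
\begin{enumerate}[label=(\arabic*)]
\item If $V^\circ\subset V$ is open and non-empty, then $\Tor(V^\circ)\mid\Tor(V)$.
\item For a field extension $L/k$ we have $\Tor(V_L)\mid\Tor(V)$, with equality if $k$ is algebraically closed.
\item Let $\mathcal V$ be a flat separated scheme of finite type over a discrete valuation ring $R$ with algebraically closed residue field. If both fibres are geometrically integral, then the torsion order of the special fibre divides that of the geometric generic fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
A relation $e\delta_V=z$ can be restricted to an open subset and extended to a larger field. If $k$ is algebraically closed, a relation over $L$ spreads out over a smooth $k$-variety and can be specialized at a general $k$-point. This gives (1) and (2).

For (3), we may replace $R$ by a discrete valuation ring in a finite extension of its fraction field and assume that the relation $e\delta=z$ is defined on the generic fibre. The local ring $R'$ of $\mathcal V$ at the generic point of the special fibre is a discrete valuation ring. Apply the specialization map \cite[\S 20.3]{Ful98} for $\mathcal V\times_RR'$, which does not require properness. It sends $\delta$ to the diagonal point of the special fibre, and it sends $z$ to a zero-cycle defined over the residue field of $R$.
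\end{proof}

\subsection{Very general complete intersections}

In equal characteristic, the following lemma is essentially the transfer theorem of \cite[Section 2]{LX26}.

\begin{lemma}\label{lem:very-general}
Let $\Omega$ be an algebraically closed field of characteristic $p>0$, and let $f_1,\dots,f_s$ be polynomials on $\aff^{n+s}_\Omega$ with $\deg f_i\leq d_i$. Suppose that the scheme $\{f_1=\dots=f_s=0\}$ has an open subscheme $V$ which is a smooth variety of dimension $n\geq1$. Then $\Tor(V)\mid\Tor(X)$ for every very general complete intersection $X$ of dimension $n$ and multidegree $(d_1,\dots,d_s)$ over a field of characteristic $0$ or $p$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of Witt vectors of $\Omega$ or the power series ring over $\Omega$, according to the characteristic of the ground field of $X$. Regard $f_i$ as a polynomial of degree $d_i$, some of whose coefficients may be zero. Each residue class in $R$ is uncountable, so we can lift all these coefficients to elements of $R$ that are algebraically independent over the prime field.

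Take the subscheme of $\aff^{n+s}_R$ defined by the lifts, and remove the complement of $V$ in its special fibre. By the Jacobian criterion, the resulting scheme is smooth over $R$ along $V$. It is therefore flat, and its generic fibre is a non-empty open subset of a very general complete intersection $X'$. The varieties $X$ and $X'$ become isomorphic over a common algebraically closed extension of their ground fields. Now apply Lemma \ref{lem:tor}.
\end{proof}

\subsection{Milnor $K$-theory}\label{sec:K}

Let $k_0=\overline{\F}_p$, and let $L$ be a finitely generated extension of $k_0$. A valuation of $L$ is \emph{divisorial} if it is the order of vanishing along a prime divisor on a normal model of $L$ over $k_0$. Its residue map on Milnor $K$-groups sends $\{f,a_1,\dots,a_j\}$ to $\ord(f)\{\bar a_1,\dots,\bar a_j\}$ when the $a_i$ are units.

A \emph{chain} $\nu=(\nu_1,\dots,\nu_l)$ on $L$ consists of a divisorial valuation $\nu_1$ of $L$, a divisorial valuation $\nu_2$ of its residue field, and so on. We write $\kappa(\nu)$ for the last residue field. We also write $\nu$ for the composite valuation, whose value group $\Gamma_\nu\cong\Z^l$ is ordered lexicographically. Composing the residue maps gives
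$$
\partial_\nu\colon K^M_l(L)\longrightarrow K_0^M(\kappa(\nu))=\Z .
$$
We use three facts. The first follows from the definitions. For the other two, see \cite[Theorem 1.4, Proposition 2.2 and Remark 2.4]{Ros96}; the second is an iteration of rule R3b there.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The integer $\partial_\nu\{a_1,\dots,a_l\}$ is an alternating multilinear function of the values $\nu(a_1),\dots,\nu(a_l)\in\Gamma_\nu$.
\item\label{K2} For a finite extension $L'/L$ we have
$\partial_\nu\circ\Nm_{L'/L}=\sum_{\nu'}[\kappa(\nu'):\kappa(\nu)]\,\partial_{\nu'}$,
where $\nu'$ runs through the finitely many chains on $L'$ above $\nu$.
\item\label{K3} For a regular projective curve $C$ over $L$ and $\beta\in K^M_{l+1}(L(C))$ we have
$\sum_{c}\Nm_{L(c)/L}(\partial_c\beta)=0$, where $c$ runs through the closed points of $C$.
\end{enumerate}

\section{Affine degenerations}\label{sec:degenerations}

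In this section and the next, $m>1$ is a power of $p$, the element $\eps$ is transcendental over $k_0=\overline{\F}_p$, and $k$ is an algebraic closure of $k_0(\eps)$. We let $\Omega$ be an algebraic closure of $k(t)$.

\subsection{Admissible characters}

Let $T$ be a torus with coordinates $\xi_1,\dots,\xi_g$, and put $\eta:=\xi_g$. Let $M$ be its character group, that is, the group of Laurent monomials in the $\xi_i$.

\begin{definition}\label{def:admissible}
Let $\mu_1,\dots,\mu_N\in M$ and let $\Phi\subset M$ be finite. We call $(\mu_1,\dots,\mu_N;\Phi)$ \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The characters $\eta,\mu_1,\dots,\mu_N$ and those in $\Phi$ are pairwise distinct modulo $p$-th powers.
\item\label{A2} For every non-zero homomorphism $v\colon M\to\Z$ there is $\phi\in\Phi$ with $v(\phi)<v(\eta)$.
\item\label{A3} We have $\eta^2\in\Phi$, and $\eta$ has exponent $0$ or $1$ in the other elements of $\Phi$ and in all $\mu_j$.
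\end{enumerate}
\end{definition}

To such data we attach the hypersurface $U\subset T\times\aff^{N+1}$ over $k$ with equation
\begin{equation}\label{eq:U}
\sigma^m-\sigma+\eps\sum_{\phi\in\Phi}\frac{\phi}{\eta}+\sum_{j=1}^N\frac{\mu_j}{\eta}\,\rho_j^m=0 .
\end{equation}
It is finite \'etale of degree $m$ over $T\times\aff^N$, hence smooth. By \ref{A3}, the equation sets $\sigma^m-\sigma$ equal to a function with a simple pole along $\eta=\infty$. The cover is thus totally ramified there, and $U$ is integral.

The next proof pairs zero-cycles with a symbol, as in \cite{Mer08,Sch21}. We work directly on the affine variety $U$, so no resolution or alteration is needed.

\begin{proposition}\label{prop:obstruction}
If $(\mu_1,\dots,\mu_N;\Phi)$ is admissible, then $m$ divides $\Tor(U)$.
\end{proposition}

\begin{proof}
Suppose that $e\delta_U=z$ in $\CH_0(U_{k(U)})$, where $z$ is a zero-cycle on $U$. This relation is defined over a finite extension $K$ of $k_0(\eps)$, over which $z$ is a combination of rational points. From now on we regard $U$ as a variety over $K$, and we put $L:=K(U)$.

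\textbf{Step 1.} We construct a homomorphism from zero-cycles on $U_L$ to $\Z$. Choose a place of $K/k_0$ at which $\eps$ vanishes. Let $\mathcal O$ be its valuation ring and $\pi$ a uniformizer. After the substitution $\rho_j=\pi\rho_j'$, equation \eqref{eq:U} defines a smooth $\mathcal O$-scheme with special fibre $\sigma^m=\sigma$. The component $\sigma=0$ gives a divisorial valuation of $L$ with uniformizer $\pi$ and residue field $k_0(\xi_1,\dots,\xi_g,\rho'_1,\dots,\rho'_N)$. Continue with the orders of vanishing along $\xi_1=0,\dots,\xi_g=0$. This gives a chain $\nu$ of length $g+1$ on $L$. For a closed point $P\in U_L$ put
$$
\psi(P):=\partial_\nu\Nm_{L(P)/L}\{\pi,\xi_1(P),\dots,\xi_g(P)\}\in\Z,
$$
and extend $\psi$ linearly.

By construction $\psi(\delta_U)=1$. Since $\mathcal O$ has residue field $k_0$, we have $\nu(K^*)=\Z\,\nu(\pi)$. By \ref{K1}, $\psi$ therefore vanishes on $K$-rational points, so $\psi(z)=0$. It remains to show that $\psi$ is divisible by $m$ on cycles rationally equivalent to zero.

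\textbf{Step 2.} Let $C^\circ$ be the normalization of an integral closed curve in $U_L$, let $C$ be its regular projective model, and let $f\in L(C)^*$. Put
$$
\beta:=\{f,\pi,\xi_1,\dots,\xi_g\}\in K^M_{g+2}(L(C)).
$$
Apply $\partial_\nu$ to the relation \ref{K3} for $\beta$. The $\xi_i$ are units on $C^\circ$, so the points of $C^\circ$ contribute the value of $\psi$ on the push-forward of $\operatorname{div}(f|_{C^\circ})$. By \ref{K2}, a point $c\in C\setminus C^\circ$ contributes an integral combination of numbers $\partial_\omega\beta$. Here $\omega$ is a chain on $L(C)$ consisting of $\ord_c$ followed by a chain above $\nu$. It suffices to show that $m$ divides each $\partial_\omega\beta$.

\textbf{Step 3.} Fix $c$ and $\omega$. We claim that one of the terms $\eps\phi/\eta$ or $\mu_j\rho_j^m/\eta$ has a pole at $c$. If some $\xi_i$ is not a unit at $c$, this follows from \ref{A2}. Otherwise some $\rho_j$ has a pole at $c$, because $U$ is finite over $T\times\aff^N$ and $c\notin C^\circ$. This proves the claim.

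Consider the non-zero terms of \eqref{eq:U} on which $\omega$ is minimal. There are at least two of them, and by the claim they have a pole at $c$. The term $-\sigma$ is not among them: if it has a pole, then $\sigma^m$ has a pole of higher order. Hence two of the terms
$$
\sigma^m,\qquad \eps\phi/\eta,\qquad \mu_j\rho_j^m/\eta
$$
are non-zero and have the same value. By \ref{A1}, their quotient is the product of a power of $\eps$, an $m$-th power, and a character $\chi=\prod\xi_i^{h_i}$ in which some exponent $h_{i_0}$ is prime to $p$. As $\omega(\eps)\in\Z\,\omega(\pi)$, we get
$$
\omega(\chi)\in m\Gamma_\omega+\Z\,\omega(\pi).
$$
By \ref{K1}, replacing the entry $\xi_{i_0}$ of $\beta$ by $\chi$ multiplies $\partial_\omega\beta$ by $h_{i_0}$, and the result is divisible by $m$. Since $m$ is a power of $p$, it divides $\partial_\omega\beta$.
\end{proof}

\subsection{The key construction}

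Let $A$ be a polynomial ring over $k$ whose variables include $\xi_1,\dots,\xi_{g-1}$. We call $G_1,\dots,G_N\in A$ \emph{normal coordinates} if $A$ has $g-1+N$ variables and
\begin{equation}\label{eq:normal}
A[\xi_1^{-1},\dots,\xi_{g-1}^{-1}]=k[\xi_1^{\pm1},\dots,\xi_{g-1}^{\pm1}][G_1,\dots,G_N].
\end{equation}
The elements $\xi_1,\dots,\xi_{g-1},G_1,\dots,G_N$ are then algebraically independent. Given positive integers $\lambda_1,\dots,\lambda_N$, called \emph{weights}, we put $\rho_j:=t^{-\lambda_j}G_j$ and
$$
S:=k[t][\xi_1^{\pm1},\dots,\xi_g^{\pm1},\rho_1,\dots,\rho_N].
$$
Thus $A[\eta]\subset S$, and $S[t^{-1}]$ is the localization of $A[\eta,t^{\pm 1}]$ at $\xi_1\cdots\xi_g$. The reduction modulo $tS$ of an element of $A$ is obtained by setting all $G_j$ equal to zero.

\begin{proposition}\label{prop:degeneration}
Let $(\mu_1,\dots,\mu_N;\Phi)$ be admissible. Let $E\in A[\eta,t^{-1}]$ be such that $E-\eps\eta^2$ has degree at most one in $\eta$. Suppose that $E\in S$ and
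\begin{equation}\label{eq:limit}
E\equiv\eps\sum_{\phi\in\Phi}\phi+\sum_{j=1}^N\mu_j\rho_j^m\pmod{tS}.
\end{equation}
Then
$$
V:=\{\eta(\sigma^m-\sigma)+E=0,\ \xi_1\cdots\xi_g\neq0\}\subset\Spec\bigl(A[\eta,\sigma]\otimes_k\Omega\bigr)
$$
is a smooth variety of dimension $g+N$ over $\Omega$, and $m$ divides $\Tor(V)$.
\end{proposition}

\begin{proof}
The scheme $\Spec S[\sigma]/(\sigma^m-\sigma+E/\eta)$ is finite \'etale over $\Spec S$. It is therefore smooth over $k[t]$ of relative dimension $g+N$. On each geometric fibre, $E/\eta$ has a simple pole along $\eta=\infty$, so all geometric fibres are integral. The geometric generic fibre is $V$, and by \eqref{eq:limit} the fibre over $t=0$ is $U$. We conclude by Lemma \ref{lem:tor}(3) and Proposition \ref{prop:obstruction}.
\end{proof}

\section{Base examples}\label{sec:examples}

We now give equations of small degree to which Proposition \ref{prop:degeneration} applies.

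\begin{theorem}\label{thm:examples}
Let $n\geq85$ if $p$ is odd, and let $n\geq111$ if $p=2$. There are polynomials $f_1,f_2$ on $\aff^{n+2}_\Omega$ with
$$
\deg f_2=m+1,\qquad \deg f_1\leq\begin{cases}m+1&\text{if $p$ is odd,}\\ m+2&\text{if $p=2$,}\end{cases}
$$
such that $\{f_1=f_2=0\}$ has an open subscheme $V$ which is a smooth variety of dimension $n$ with $m\mid\Tor(V)$.
\end{theorem}

\subsection{Characters for odd $p$}

Let $p$ be odd. Fix integers $r\geq6$, $0\leq c\leq3$ and $0\leq h\leq r$, and put $a:=r+1$ and $b:=2a+c$. Let $T$ be the torus with coordinates $x_1,\dots,x_r,u,\eta$, and put $x_0:=1$. Consider the characters
$$
w_l:=\frac{u^{l-1}}{x_1\cdots x_l}\quad(0\leq l\leq r),\qquad v_l:=\frac{x_{2l-1}x_{2l}}{u}\quad(1\leq l\leq c).
$$
They are determined by the quadratic relations
\begin{equation}\label{eq:relations}
uw_0=1,\qquad x_lw_l=uw_{l-1}\quad(1\leq l\leq r),\qquad uv_l=x_{2l-1}x_{2l}\quad(1\leq l\leq c).
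\end{equation}
The $w_l$ are needed for \ref{A2}, while $c$ and $h$ only serve to reach every dimension. Put $y_0:=1$ and
$$
(y_1,\dots,y_b):=(x_1,\dots,x_r,u,w_0,\dots,w_r,v_1,\dots,v_c).
$$
Thus $y_a=u$, $y_{a+1+l}=w_l$ and $y_{2a+l}=v_l$. Let
$$
I:=\{(i,j):1\leq i\leq a,\ i\leq j\leq b\},\qquad \mu_{ij}:=y_{i-1}y_j\quad\text{for }(i,j)\in I.
$$
Let $\mu'_1,\dots,\mu'_h$ be the first $h$ of the $r$ characters $uw_r,x_2^2,\dots,x_r^2$, and let
$$
\Phi:=\{\eta x_1,\dots,\eta x_r,\ \eta u,\ \eta w_0,\ \eta w_r,\ \eta^2,\ x_1^2u^2\}.
$$

\begin{lemma}\label{lem:odd-admissible}
The collection $(\mu_{ij},\mu'_l;\Phi)$ is admissible.
\end{lemma}

\begin{proof}
Condition \ref{A3} is clear. For \ref{A2}, let $v\colon M\to \Z$ be non-zero. If $v$ is negative on one of $x_1,\dots,x_r,u,w_0,w_r$, we are done. Otherwise $v(u)=0$ because $w_0=u^{-1}$, and then $v(w_r)\geq0$ forces $v(x_i)=0$ for all $i$. So $v(\eta)\neq0$, and we take $\phi=\eta^2$ or $\phi=x_1^2u^2$ according to its sign.

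We turn to \ref{A1} and read all exponents modulo $p$. The exponent of $\eta$ singles out $\eta^2$. The characters in which $\eta$ has exponent one are $\eta$ times $1,x_1,\dots,x_r,u,u^{-1},w_r$, and these are distinct. The remaining characters occur in the following table. There $e_1,\dots,e_r$ is the standard basis of $\F_p^r$, $e_0=0$, and $0\leq i\leq r$.
$$
\begin{array}{l|l|c}
\text{character}&\text{exponents of }x_1,\dots,x_r&\text{exponent of }u\\ \hline
x_ix_j\quad(i<j\leq r)&e_i+e_j&0\\
x_i^2\quad(i\geq2)&2e_i&0\\
x_iu&e_i&1\\
x_iv_l&e_i+e_{2l-1}+e_{2l}&-1\\
x_1^2u^2&2e_1&2\\
x_iw_l&e_i-(e_1+\dots+e_l)&l-1\\
uw_r&-(e_1+\dots+e_r)&r
\end{array}
$$

Suppose that $x_iw_l$ and $x_{i'}w_{l'}$ agree modulo $p$-th powers, with $l\geq l'$. Then $e_i-e_{i'}=e_{l'+1}+\dots+e_l$. As $p$ is odd, the left side has at most one entry equal to $1$, so $l-l'\leq1$. The exponent of $u$ gives $l=l'$, and then $i=i'$. Among the $x_iw_l$, only $x_0w_r$ has the same vector as $uw_r$, and its exponent of $u$ is different.

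The vectors of $uw_r$ and of $x_iw_l$ with $l\geq3$ have at least two entries equal to $-1$. This does not happen in the first five rows. It remains to compare those rows with each other and with the $x_iw_l$ for $l\leq2$. We sort them by the exponent of $u$.
\begin{itemize}
\item For exponent $0$ the vectors are $e_i+e_j$ with $i<j$, $2e_i$ with $i\geq2$, and $e_i-e_1$. The first are non-zero with entries in $\{0,1\}$. The second have an entry outside $\{0,1\}$ in a position other than the first. The third are zero or have such an entry in the first position only.
\item For exponent $1$ the vectors are $e_i$ and $e_i-e_1-e_2$. Only the latter have an entry $-1$.
\item For exponent $-1$ the vectors are $e_i$ and $e_i+e_{2l-1}+e_{2l}$, together with $2e_1$ if $p=3$. Those of the second kind are the only ones with at least two non-zero entries. They are pairwise distinct, because $e_i-e_{i'}$ cannot have four non-zero entries. Finally $2e_1\neq e_i$.
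\end{itemize}
If $p>3$, then $x_1^2u^2$ is the only character left with exponent $2$. This proves \ref{A1}.
\end{proof}

\subsection{Equations for odd $p$}

We introduce a variable $Y_j$ for each character $y_j$ and a variable $Z_{ij}$ for each product $y_iy_j$, and we identify the $Z_{ij}$ according to \eqref{eq:relations}. More precisely, let $A$ be the quotient of
$$
k[\,Y_1,\dots,Y_b,\ Z_{ij}\ ((i,j)\in I),\ R_1,\dots,R_h\,]
$$
by the $b-a$ linear relations
\begin{equation}\label{eq:linear}
\begin{gathered}
Z_{a,a+1}=1,\qquad Z_{l,a+1+l}=Z_{a,a+l}\quad(1\leq l\leq r),\\
Z_{a,2a+l}=Z_{2l-1,2l}\quad(1\leq l\leq c).
\end{gathered}
\end{equation}
Eliminating the variables on the left shows that $A$ is a polynomial ring in $a+|I|+h$ variables, in which every $Z_{ij}$ has degree at most one. We identify $Y_1,\dots,Y_a$ with the coordinates $x_1,\dots,x_r,u$ of $T$.

Put $Y_0:=1$, $Z_{0j}:=Y_j$, and $Z_{ij}:=Z_{ji}$ for $1\leq j<i\leq a$. Define
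$$
G_{ij}:=Z_{ij}-Y_iY_j\qquad(0\leq i\leq a,\ 1\leq j\leq b).
$$
Then $G_{0j}=0$, and $G_{ij}=G_{ji}$ for $1\leq i,j\leq a$.

\begin{lemma}\label{lem:odd-normal}
The $G_{ij}$ with $(i,j)\in I$, together with $R_1,\dots,R_h$, are normal coordinates. Setting them equal to zero sends $Y_j$ to $y_j$ and $Z_{ij}$ to $y_iy_j$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:linear} can be written as
\begin{align*}
Y_aY_{a+1}&=1-G_{a,a+1},\\
Y_lY_{a+1+l}&=Y_aY_{a+l}+G_{a,a+l}-G_{l,a+1+l},\\
Y_aY_{2a+l}&=Y_{2l-1}Y_{2l}+G_{2l-1,2l}-G_{a,2a+l}.
\end{align*}
After inverting $Y_1,\dots,Y_a$, they express $Y_{a+1},\dots,Y_b$ successively in terms of $Y_1,\dots,Y_a$ and the $G_{ij}$. The same then holds for $Z_{ij}=Y_iY_j+G_{ij}$, which proves \eqref{eq:normal}. When all $G_{ij}$ vanish, the displayed relations become \eqref{eq:relations}.
\end{proof}

Let $q$ be a further variable. Put $Q:=\sum_{j=1}^bY_j^{m+1}$ and
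\begin{equation}\label{eq:B}
B_i(q):=\sum_{j=1}^bZ_{i-1,j}Z_{ij}^m-q\,Z_{i-1,i}\,Y_i^{m-1}\qquad(1\leq i\leq a).
\end{equation}
These polynomials have total degree at most $m+1$. For $(i,j)\in I$ we give $G_{ij}$ the weight $\lambda_i:=(m+1)^{a-i}$, and we give each $R_l$ the weight $1$. We write $G_{ij}=t^{\lambda_i}\rho_{ij}$ and $R_l=t\rho'_l$.

\begin{lemma}\label{lem:odd-limit}
For $1\leq i\leq a$ we have $t^{-m\lambda_i}B_i(Q)\in S$ and
$$
t^{-m\lambda_i}B_i(Q)\equiv\sum_{j=i}^b\mu_{ij}\rho_{ij}^m\pmod{tS}.
$$
\end{lemma}

\begin{proof}
Since $m$ is a power of the characteristic, $Z_{ij}^m=G_{ij}^m+Y_i^mY_j^m$. Therefore
\begin{align*}
\sum_jZ_{i-1,j}Z_{ij}^m&=\sum_jZ_{i-1,j}G_{ij}^m+Y_{i-1}Y_i^mQ+Y_i^m\sum_jG_{i-1,j}Y_j^m,\\
Q\,Z_{i-1,i}Y_i^{m-1}&=Y_{i-1}Y_i^mQ+G_{i-1,i}Y_i^{m-1}Q.
\end{align*}
The term $Y_{i-1}Y_i^mQ$ cancels in the difference, and we find
$$
B_i(Q)=\sum_{j\geq i}Z_{i-1,j}G_{ij}^m+\Bigl(\sum_{j<i}Z_{i-1,j}G_{ji}^m+Y_i^m\sum_jG_{i-1,j}Y_j^m-G_{i-1,i}Y_i^{m-1}Q\Bigr).
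$$
The expression in parentheses is zero for $i=1$. For $i>1$ it lies in the ideal generated by the $G_{i'j}$ with $(i',j)\in I$ and $i'<i$. It is then divisible in $S$ by $t^{\lambda_{i-1}}$, and $\lambda_{i-1}>m\lambda_i$. The first sum equals $t^{m\lambda_i}\sum_{j\geq i}Z_{i-1,j}\rho_{ij}^m$, and $Z_{i-1,j}\equiv\mu_{ij}$ modulo $tS$ by Lemma \ref{lem:odd-normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} for odd $p$]
Let $D_1,\dots,D_h$ be the first $h$ of the variables $Z_{a,2a},Z_{22},\dots,Z_{rr}$. They reduce to $\mu'_1,\dots,\mu'_h$ modulo $tS$. Put
\begin{align*}
E(q):={}&\eps\bigl(\eta(Y_1+\dots+Y_{a+1}+Y_{2a})+\eta^2+Z_{1a}^2\bigr)\\
&+t^{-m}\sum_{l=1}^hD_lR_l^m+\sum_{i=1}^at^{-m\lambda_i}B_i(q).
\end{align*}
By Lemmas \ref{lem:odd-admissible}, \ref{lem:odd-normal} and \ref{lem:odd-limit}, Proposition \ref{prop:degeneration} applies to $E(Q)$. The resulting variety $V$ is isomorphic to an open subscheme of the common zero scheme of
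\begin{equation}\label{eq:f1f2}
f_1:=\eta(\sigma^m-\sigma)+E(q),\qquad f_2:=q-Q .
\end{equation}
Both polynomials have degree $m+1$ over $\Omega$. They involve $n+2$ variables, where
$$
n=\dim V=a+1+|I|+h=\frac{3a(a+1)}{2}+1+ca+h .
$$
For $a=7$ and $c=h=0$ this is $85$. Increasing $a$ by one increases $3a(a+1)/2$ by $3a+3$, while $ca+h$ takes every value from $0$ to $4a-1\geq3a+2$. Hence every $n\geq85$ occurs.
\end{proof}

\subsection{The case $p=2$}

Lemma \ref{lem:odd-admissible} fails for $p=2$; for instance, $w_0$ and $u$ agree modulo squares. We use the additional degree of $f_1$ to separate the characters.

Fix $b\geq10$ and $0\leq h\leq3(b-2)$. Let $T$ now be the torus with coordinates $y_1,\dots,y_b,\eta$, and read the indices of the $y_j$ modulo $b$. Put
$$
x_i:=(y_1\cdots y_i)^{-1},\qquad \mu_{ij}:=x_i\,y_{i+5}\,y_j\qquad(1\leq i,j\leq b).
$$
Let $\mu'_1,\dots,\mu'_h$ be any $h$ of the $3(b-2)$ characters
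\begin{equation}\label{eq:even-extra}
\eta x_{i-1},\qquad \eta x_iy_1,\qquad \eta x_iy_2\qquad(3\leq i\leq b),
\end{equation}
and let $\Phi:=\{\eta y_1,\dots,\eta y_b,\ \eta x_b,\ \eta^2,\ y_2\}$.

\begin{lemma}\label{lem:even-admissible}
The collection $(\mu_{ij},\mu'_l;\Phi)$ is admissible.
\end{lemma}

\begin{proof}
Condition \ref{A3} is clear. A homomorphism $v$ that is non-negative on $y_1,\dots,y_b$ and $x_b$ vanishes on all $y_j$. If such a $v$ is non-zero, then $\phi=\eta^2$ or $\phi=y_2$ satisfies $v(\phi)<v(\eta)$. This gives \ref{A2}.

For \ref{A1}, identify a monomial in the $y_j$ modulo squares with a subset of $\{1,\dots,b\}$, so that multiplication becomes symmetric difference. The characters in which $\eta$ has odd exponent give the empty set, the singletons, the intervals $[1,i]$ with $i\geq2$, and the sets $[1,i]\setminus\{1\}$ and $[1,i]\setminus\{2\}$ with $i\geq3$. Each occurs at most once.

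Let $J_i$ be the subset attached to $x_iy_{i+5}$. To see that the $\mu_{ij}$ are distinct, it suffices to show that for $i'<i$ the symmetric difference of $J_i$ and $J_{i'}$ has neither $0$ nor $2$ elements. Its cardinality has the parity of $i-i'$ and is at least $i-i'-2$. So we may assume that $i-i'\in\{2,4\}$. Since $b\geq10$, the indices $i'+5$ and $i+5$ are then distinct modulo $b$ and lie outside $[i'+1,i]$. The cardinality is thus $4$ or $6$.

Finally, $J_1=\{1,6\}$ and $|J_i|\geq3$ for $i\geq2$. Hence no $\mu_{ij}$ gives $\emptyset$ or $\{2\}$, which are the sets attached to $\eta^2$ and $y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} for $p=2$]
Let $A$ be the polynomial ring in $y_1,\dots,y_b$, $X_1,\dots,X_b$, $R_1,\dots,R_h$ and $Z_{ij}$ for $1\leq i,j\leq b$ with $i\neq j$. Put $X_0:=1$, $Z_{ii}:=X_{i-1}$ and
$$
G_{ij}:=Z_{ij}-X_iy_j\qquad(1\leq i,j\leq b).
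$$
We have $X_i=(X_{i-1}-G_{ii})/y_i$ and $Z_{ij}=X_iy_j+G_{ij}$. Hence the $G_{ij}$ and $R_l$ are normal coordinates, and setting them equal to zero sends $X_i$ to $x_i$ and $Z_{ij}$ to $x_iy_j$. We give all of them the weight $1$.

Let $D_l$ be the monomial $\eta X_{i-1}$, $\eta Z_{i1}$ or $\eta Z_{i2}$ that corresponds to $\mu'_l$ in \eqref{eq:even-extra}. Put $Q:=\sum_jy_j^{m+1}$ and
\begin{align*}
E(q):={}&\eps\bigl(\eta(y_1+\dots+y_b+X_b)+\eta^2+y_2\bigr)+t^{-m}\sum_{l=1}^hD_lR_l^m\\
&+t^{-m}\sum_{i=1}^bZ_{i,i+5}\Bigl(\sum_{j=1}^by_jZ_{ij}^m-qX_i^m\Bigr),
\end{align*}
where the index $i+5$ is again read modulo $b$. For $q=Q$, the last parenthesis equals $\sum_jy_jG_{ij}^m$. By Lemma \ref{lem:even-admissible}, Proposition \ref{prop:degeneration} therefore applies to $E(Q)$.

Define $f_1$ and $f_2$ by \eqref{eq:f1f2}. Their degrees are $m+2$ and $m+1$, and the dimension is $n=b^2+b+1+h$. For $b=10$ and $h=0$ this is $111$. Since $3(b-2)\geq2b+1$, every $n\geq111$ occurs.
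\end{proof}

\section{Applications and main results}\label{sec:applications}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_1$, $f_2$ and $V$ be as in Theorem \ref{thm:examples}. The assumptions give $\deg f_1\leq d_1$ and $\deg f_2\leq d_2$. Add $s-2$ variables and let $f_3,\dots,f_s$ be these variables. Then $V$ is an open subscheme of $\{f_1=\dots=f_s=0\}\subset\aff^{n+s}_\Omega$, and Lemma \ref{lem:very-general} gives $m\mid\Tor(V)\mid\Tor(X)$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let $X\subset\CP^{n+s}$ be an integral complete intersection of multidegree $(d_1,\dots,d_s)$ over an algebraically closed field $k$. Put $D:=\sum_i(d_i-1)$. If $n>D$ and $X$ contains a linear subspace $\Lambda$ of dimension $D$, then $\Tor(X)$ divides $e:=\prod_i(d_i-1)!$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_s$ be the equations of $X$. Put $L:=k(X)$, and let $x$ be a vector over $L$ that represents the diagonal point. It does not lie in $\Lambda_L$. Since $f_i$ vanishes at $x$ and on $\Lambda$, for $y$ in the cone over $\Lambda$ we have
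$$
f_i(\tau x+y)=\sum_{j=1}^{d_i-1}\tau^{d_i-j}f_{ij}(y),
$$
where $f_{ij}$ is a form of degree $j$ on $\Lambda_L$, possibly zero. These are $D$ forms, and the product of their degrees is $e$. Intersecting $\Lambda_L$ with the corresponding pseudo-divisors \cite[\S 2.3]{Ful98} gives a zero-cycle $z$ of degree $e$ supported on their common zero locus.

If $P$ is a closed point of this locus, then the line through $x$ and $P$ lies in $X_{L(P)}$. Hence $[P]=[L(P):L]\,\delta_X$ in $\CH_0(X_L)$, and so $z=e\delta_X$. On the other hand, $z$ is rationally equivalent on $\Lambda_L$ to $e$ times a $k$-point of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\Lambda'\subset X$ be a linear subspace of dimension $l-1$, and fix a complementary $\CP^{n+s-l}$. The points of the latter that span a subspace of $X$ together with $\Lambda'$ are cut out by $\sum_i\binom{l+d_i-1}{l}$ forms of positive degree. By induction on $l$, the variety $X$ thus contains a linear subspace of dimension $D$ as soon as
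$$
n+s\geq D+\sum_{i=1}^s\binom{D+d_i-1}{D}.
$$
Now apply Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primes}]
By Theorem \ref{thm:upper}, every prime divisor of $\Tor(X)$ is less than $d$. By Theorem \ref{thm:main}, $\Tor(X)$ is divisible by every odd prime power at most $d-1$ and by every power of $2$ at most $d-2$. This includes the prime $2$, because $d\geq4$. Both assertions follow.
\end{proof}

\end{document}
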